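\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\h}{\mathfrak{H}}
\newcommand{\kH}{\mathfrak{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Os}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ncl}[1]{\overline{\U(#1)}^{\|\cdot\|}}
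\newcommand{\scl}[1]{\overline{\U(#1)}^{s^*}}

\begin{document}

\title[Unitary orbits of arbitrary operators]{Unitary orbits of arbitrary operators in von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sherman determined the norm and strong* closures of the unitary orbit of a normal operator in a von Neumann algebra. We determine both closures for every operator, and for every unital representation of a $C^*$-algebra, with no restriction on either algebra. Ranks are known to be inadequate in this generality. Our invariant is a numerical multiplicity function which is additive over direct sums. In a semifinite algebra its normal part records the least trace of a positive operator dominating a polynomial with coefficients in the commutant.

We then ask whether the norm closure is determined by this normal part together with the Murray--von Neumann classes of spectral projections. It is when the $\sigma$-finite corners of the algebra have separable predual. We construct a $\mathrm{II}_\infty$ factor in which it is not.
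\end{abstract}

\maketitle

\section{Introduction} \label{S:intro}

By theorems of Voiculescu and Hadwin (\cite{V,H1981}), the norm-closed unitary orbit of a Hilbert space operator is determined by the ranks of the elements of the $C^*$-algebra that it generates. When the unitaries must come from a given von Neumann algebra $\M$, the obvious substitute for rank is the Murray--von Neumann class of the range projection. Sherman showed that for normal operators this substitute works in every $\M$. Write $\U(h)$ for the unitary orbit of $h \in \M$, and $\chi_\Os(h)$ for the spectral projections of a normal $h$.

\begin{theorem} \label{T:sherman} $($\cite[Theorem 1.3]{S}$)$
For normal elements $h,k$ of a von Neumann algebra,
\begin{enumerate}
\item $k \in \scl{h}$ if and only if, for each open $\Os \subseteq \C$, projections equivalent to $\chi_\Os(h)$ approximate $\chi_\Os(k)$ strongly;
\item $k \in \ncl{h}$ if and only if $\chi_\Os(h) \sim \chi_\Os(k)$ for each open $\Os \subseteq \C$.
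\end{enumerate}
\end{theorem}

Our aim is to dispense with normality. We work with unital *-homomorphisms $\f,\psi \colon A \to \M$ from a unital $C^*$-algebra, and take closures of $\U(\f) = \{u^*\f(\cdot)u \mid u \in \M \text{ unitary}\}$ pointwise. A single operator is the case in which $A$ is universally generated by one element of bounded norm.

Most work since Theorem \ref{T:sherman} has asked how far ranks will go. They determine the norm closure when $A$ is approximately homogeneous and $\M_*$ is separable (Ding and Hadwin \cite{DH}), and when $A$ is separable and approximately subhomogeneous and $\M$ is finite or a $\sigma$-finite $\mathrm{II}_\infty$ factor (Li, Hadwin and Liu \cite{LHL}). Hua and White (\cite{HW}) proved the same for nuclear embeddings of separable exact UCT algebras in $\mathrm{II}_1$ factors. Absorption theorems under hypotheses of nuclear type are in \cite{LSS,HMS}. But no theorem phrased in terms of ranks can cover all operators (\cite[Corollary 3.5]{H1998}, \cite[Example 1.5]{S}). Indeed Ciuperca, Giordano, Ng and Niu (\cite{CGNN}) showed that a separable $A$ is nuclear exactly when, in every $\M$, representations with equal ranks have the same strong*-closed orbit. A finer invariant is needed.

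\begin{definition} \label{D:m}
A \textbf{test} is an element $x = \sum_{j=1}^n a_j \otimes f_j$ of $A_{sa} \otimes_\R \M^*_{sa}$. It is \textbf{normal} if the functionals $f_j$ are normal. Put
$$Q_{\f,x}(v) = \sum_j f_j(v^*\f(a_j)v), \qquad v \in \M.$$
The \textbf{multiplicity} of $\f$ at $x$ is
$$m_\f(x) = \inf\{\omega(1) \mid \omega \in \M^*_+, \; Q_{\f,x}(v) \leq \omega(vv^*) \text{ for all } v \in \M\} \in [0,\infty].$$
\end{definition}

The function $m_\f$ is additive over direct sums. If $\M$ has a faithful normal semifinite trace $\tau$, its values on normal tests amount to the numbers
\begin{equation} \label{E:outer}
\inf \Big\{\tau(y) \;\Big|\; y \in L^1(\M,\tau)_+, \; \sum_j \f(a_j)b_j' \leq y \text{ on } L^2(\M,\tau) \Big\},
\end{equation}
with coefficients $b_j'$ from the commutant (Proposition \ref{T:outer}). In a factor, sums with one term recover $\tau(\f(a)_+)$, and hence the traces of range projections. Longer sums give the information that ranks miss. Our main result is that nothing else is missing.

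\begin{theorem} \label{T:main}
Let $A$ be any unital $C^*$-algebra, $\M$ any von Neumann algebra, and $\f,\psi \colon A \to \M$ unital *-homomorphisms.
\begin{enumerate}
\item $\psi \in \scl{\f}$ if and only if $m_\psi \leq m_\f$ on normal tests.
\item There is a net of isometries $v \in \M$ with $\|\f(a)v - v\psi(a)\| \to 0$ for all $a \in A$ if and only if $m_\psi \leq m_\f$ on all tests.
\item $\psi \in \ncl{\f}$ if and only if $m_\psi = m_\f$ on all tests.
\end{enumerate}
If $A$ is generated by $1$ and $h$, one only needs the tests in which the $a_j$ are $1$, $\operatorname{Re} h$, $\operatorname{Im} h$ and $h^*h + hh^*$.
\end{theorem}

From this we obtain a cancellation law for approximate equivalence, and a necessary and sufficient condition for one representation to absorb another. We also settle the strong* half of \cite[Problem 8.6]{S}, and recover the harder implications of Theorem \ref{T:sherman} in a few lines.

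Part (3) uses singular functionals, whereas Theorem \ref{T:sherman}(2) handles large algebras by comparing spectral projections. One would like to do the same here, and there is a natural candidate. Let $\M$ act in standard form on $\h$, and let $\hat\f$ be the representation $a \otimes b \mapsto \f(a)b$ of $A \otimes_{\max} \M'$. For a closed ideal $I$ of this algebra, that is, for an open subset of its primitive spectrum, let $\chi_I(\f) \in \M$ be the projection onto the closed span of $\hat\f(I)\h$. For a normal operator $h$, the ideal generated by $C_0(\Os)$ gives $\chi_\Os(h)$.

\begin{theorem} \label{T:card}
In the setting of Theorem \ref{T:main}, let $A$ be separable. If $\psi \in \ncl{\f}$, then
\begin{itemize}
\item[(N)] $m_\f = m_\psi$ on normal tests;
\item[(S)] $\chi_I(\f) \sim \chi_I(\psi)$ for every closed ideal $I$ of $A \otimes_{\max} \M'$.
\end{itemize}
As for the converse:
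\begin{enumerate}
\item \textup{(N)} suffices if $\M$ is a direct sum of $\sigma$-finite algebras.
\item \textup{(N)} and \textup{(S)} suffice if every $\sigma$-finite corner of $\M$ has separable predual.
\item \textup{(N)} and \textup{(S)} do not suffice in general, even if $A$ is singly generated and $\M$ is a $\mathrm{II}_\infty$ factor.
\end{enumerate}
\end{theorem}

The central step in the proof of Theorem \ref{T:main} replaces a doubly substochastic family of approximate intertwiners by a single one (Proposition \ref{T:convex}). Its closest ancestor is Haagerup's theorem on $\delta$-related tuples (\cite{Ha1985,Ha1989}), which does this for doubly stochastic families acting on vectors in a bimodule. We need a one-sided statement in the strong topology. We borrow Haagerup's use of random phases, but replace his iteration by a comparison of projections. A second step passes from strong to norm approximation. It combines the convexity argument behind quasicentral approximate units (\cite{A}) with an intertwining argument in the style of Elliott and of \cite{KOS}.

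Section \ref{S:back} collects the elementary properties of $m_\f$, and Section \ref{S:proof} proves Theorem \ref{T:main}. Corollaries follow in Section \ref{S:cor}. The positive parts of Theorem \ref{T:card} are proved in Section \ref{S:card}, and the counterexample is built in Section \ref{S:example}.

\section{Background} \label{S:back}

We refer to \cite{KR,T} for von Neumann algebras, and use $\sim$, $\preccurlyeq$ and $\prec$ for equivalence, subequivalence and strict subequivalence of projections. We will need the following fact twice (\cite[Theorem 6.3.4]{KR}):
\begin{equation} \label{E:kr}
\text{\parbox{.82\textwidth}{a $\sigma$-finite projection $f$ is subequivalent to every properly infinite projection whose central support dominates $f$.}}
\end{equation}

From now on a \textit{representation} is a *-homomorphism $\f \colon A \to \M$, not necessarily unital. It is \textit{$\sigma$-finite} if $\f(1)$ is. Write $\psi \lesssim \f$ if $\psi$ is a point-weak* limit of maps $v^*\f(\cdot)v$ with $v \in \M$ a contraction. Write $\psi \approx \f$ if $\psi$ is a point-norm limit of such maps with $v^*v = \psi(1)$ and $vv^* = \f(1)$. For unital representations this means $\psi \in \ncl{\f}$. The first relation is a preorder and the second is an equivalence relation. Neither changes when $\M$ is viewed as a corner of $\M \overline{\otimes} \B(\ell^2)$, where countable direct sums can be formed, and both respect finite direct sums.

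For a finite sum $\Phi = \sum_k v_k^*\f(\cdot)v_k$, we have
\begin{multline} \label{E:square}
\sum_k |\f(a)v_k - v_k\psi(a)|^2 \\ = \Phi(a^*a) - \psi(a)^*\Phi(a) - \Phi(a)^*\psi(a) + \psi(a)^*\Phi(1)\psi(a).
\end{multline}
Let $F \subset A$ be finite, $\delta > 0$, and $\omega$ a normal state with $\omega(\psi(1)) = 1$. Put $\|y\|_\omega = \omega(y^*y)^{1/2}$. An \textit{$(F,\delta,\omega)$-intertwiner} from $\psi$ to $\f$ is a contraction $v \in \f(1)\M\psi(1)$ such that
$$\omega(v^*v) > 1-\delta, \qquad \|\f(a)v - v\psi(a)\|_\omega < \delta \quad (a \in F).$$
By \eqref{E:square}, $\psi \lesssim \f$ exactly when these exist for all $F$, $\delta$ and $\omega$.

\begin{lemma} \label{T:basic} ${}$
\begin{enumerate}
\item Given a contraction $w$ in a von Neumann algebra, a vector $\xi$ and $\e > 0$, the algebra contains a unitary $u$ with $\|u\xi - w\xi\|^2 < \|\xi\|^2 - \|w\xi\|^2 + \e$.
\item For unital representations, $\psi \lesssim \f$ if and only if $\psi \in \scl{\f}$.
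\item A separable subset of $\M$ commutes with some family of orthogonal $\sigma$-finite projections with sum $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the Russo--Dye theorem, $w$ is a norm limit of convex combinations $\sum t_ku_k$ of unitaries, and then $\sum t_k\|u_k\xi - w\xi\|^2$ tends to $\|\xi\|^2 - \|w\xi\|^2$.

(2) If $\psi \lesssim \f$, there are contractions $v$ with $v^*v \to 1$ and $\f(a)v - v\psi(a) \to 0$ strongly. Applying (1) in an amplification, we may replace them by unitaries $u$. Then $u^*\f(a)u \to \psi(a)$ strongly for every $a$, hence strong*. The converse is clear.

(3) Take a countable group of unitaries of $\M$ whose closed span contains the subset. The join of the conjugates of a $\sigma$-finite projection under this group is $\sigma$-finite and commutes with the subset. Now use Zorn's lemma.
\end{proof}

Let $\CC(\f)$ be the convex set of all finite sums
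$$\Phi = \sum_k v_k^*\f(\cdot)v_k, \qquad v_k \in \M, \quad \sum_k v_kv_k^* \leq 1.$$
For a test $x = \sum a_j \otimes f_j$, put $\langle \Phi,x \rangle = \sum_j f_j(\Phi(a_j)) = \sum_k Q_{\f,x}(v_k)$.

\begin{lemma} \label{T:dual} ${}$
\begin{enumerate}
\item $m_\f(x) = \sup\{\langle \Phi,x \rangle \mid \Phi \in \CC(\f)\}$.
\item $m_\psi \leq m_\f$ on all tests (resp.\ on normal tests) if and only if $\psi$ is in the point-norm (resp.\ point-weak*) closure of $\CC(\f)$. The inequality for tests built on given elements $a_1,\dots,a_n$ suffices for approximation at those elements.
\item $m_\f$ is unchanged if $\f$ is conjugated by a partial isometry with initial projection $\f(1)$. For normal $x$, $m_\f(x)$ is point-weak* lower semicontinuous in $\f$.
\item If $\f = \sum \f_i$ is an orthogonal sum, then $m_\f(x) = \sum m_{\f_i}(x)$, provided that the sum is finite or $x$ is normal.
\end{enumerate}
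\end{lemma}

\begin{proof}
Call the supremum in (1) $t$. Clearly $t \leq m_\f(x)$, so assume $t < \infty$. In $\M_{sa} \oplus \R$, the convex cone generated by the pairs $(vv^*, Q_{\f,x}(v))$ misses the open convex cone $\{(y,s) \mid s > t\|y\|\}$. Separating them gives $\omega \in \M^*_{sa}$ with $\|\omega\| \leq t$ and $Q_{\f,x}(v) \leq \omega(vv^*)$. The positive part of $\omega$ shows that $m_\f(x) \leq t$.

If $\psi$ is in one of the closures of $\CC(\f)$, so is all of $\CC(\psi)$, and (1) gives the inequality in (2). Conversely, $\langle \psi,x \rangle \leq m_\psi(x) \leq m_\f(x)$, so the Hahn--Banach theorem in $\M_{sa}^n$ applies. Part (3) is immediate from (1). In (4), ``$\leq$'' follows from $Q_{\f,x} = \sum Q_{\f_i,x}$. For ``$\geq$'', combine families $\{v_k\} \subset \f_i(1)\M$ for finitely many $i$.
\end{proof}

The next proposition and example explain the invariant, and are not used in the proofs. Let $\tau$ be a faithful normal semifinite trace on $\M$. Call a test \textit{bounded} if $f_j = \tau(b_j\,\cdot)$, where $b_j \in (e\M e)_{sa}$ for a projection $e$ of finite trace. Let $X_\f$ be the operator $\eta \mapsto \sum \f(a_j)\eta b_j$ on $L^2(\M,\tau)$.

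\begin{proposition} \label{T:outer}
For a bounded test, $m_\f(x)$ is the infimum of $\tau(y)$ over those $y \in L^1(\M,\tau)_+$ with $X_\f \leq y$ as quadratic forms. These values determine $m_\f$ on all normal tests.
\end{proposition}

\begin{proof}
We have $Q_{\f,x}(v) = \langle X_\f(ve), ve \rangle$, so $X_\f \leq y$ implies $Q_{\f,x}(v) \leq \tau(yvv^*)$. Conversely, let $\omega$ be as in Definition \ref{D:m}. Its singular part vanishes on a net of projections $r$ increasing to $1$. Replacing $v$ by $rv$ and taking the limit, we see that its normal part $\tau(y\,\cdot)$ also dominates $Q_{\f,x}$. So $X_\f \leq y$ on $\M \cap L^2$, and by truncation on $L^2$.

For a normal test with $f_j = \tau(d_j\,\cdot)$, let $e_n = \chi_{[1/n,n]}(\sum |d_j|)$. The functionals $f_j(e_n \cdot e_n)$ define bounded tests $x_n$, and $Q_{\f,x_n}(v) = Q_{\f,x}(ve_n) \to Q_{\f,x}(v)$. By Lemma \ref{T:dual}(1), $m_\f(x) = \sup_n m_\f(x_n)$.
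\end{proof}

\begin{example}
(a) In a semifinite factor, $m_\f(a \otimes \tau(e\,\cdot)) = \tau(\f(a)_+)$ for any nonzero finite projection $e$. For ``$\leq$'' take $y = \f(a)_+$. For ``$\geq$'' use partial isometries with initial projections under $e$ whose final projections sum to the support of $\f(a)_+$.

(b) Let $\Gamma$ be a discrete group with Kazhdan pair $(S,\kappa)$, and let $\theta$ and $\f$ be unital representations of $C^*(\Gamma)$ in a $\mathrm{II}_1$ factor. There is a bounded test $x$, independent of $\f$, with
$$Q_{\f,x}(v) = \|v\|_2^2 - \kappa^{-2}\sum_{s \in S} \|\f(s)v - v\theta(s)\|_2^2.$$
Let $e$ be the join of the ranges of the exact intertwiners from $\theta$ to $\f$. Property (T) gives $X_\f \leq e$, and $e = \sum v_kv_k^*$ for some intertwining partial isometries. So $m_\f(x) = \tau(e)$, the size of the $\theta$-isotypic part of $\f$.
\end{example}

Finally we fix notation for ultrapowers. In Section \ref{S:proof}, $\M$ acts with infinite multiplicity on $\h$, and limits of sequences indexed by $i$ are taken along a fixed free ultrafilter. Bounded sequences from $\M$ act on the Hilbert space ultrapower $\kH$ of $\h$. They form a $C^*$-algebra $D \subseteq \B(\kH)$, with $\|(y_i)\| = \lim \|y_i\|$. We identify $\M \subseteq D$ and $\h \subseteq \kH$ with the constant sequences. Since $D'$ contains infinitely many isometries with orthogonal ranges, every normal positive functional on a von Neumann subalgebra of $D''$ is a vector functional.

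\section{Proof of Theorem \ref{T:main}} \label{S:proof}

We first show that the passage from $\U(\f)$ to the much larger set $\CC(\f)$ adds no representations to the closure.

\begin{proposition} \label{T:convex}
If a representation $\psi$ is in the point-weak* closure of $\CC(\f)$, then $\psi \lesssim \f$. When $A$ is generated by $1$ and self-adjoint elements $a_1,\dots,a_n$, it is enough to approximate $\psi$ at $1, a_1,\dots,a_n$ and $\sum a_j^2$.
\end{proposition}

\begin{proof}
Put $p = \f(1)$ and $q = \psi(1)$. Passing to $M_2(\M)$, we assume $p \perp q$, so that $\rho = \f + \psi$ is a representation.

\smallskip
\textit{Step 1: normalization.} By convexity there is a net $\Phi = \sum v_k^*\f(\cdot)v_k$ in $\CC(\f)$ which converges strongly to $\psi$ at the elements in question. We may replace $v_k$ by $pv_kq$. Then $g = \sum v_k^*v_k$ tends strongly to $q$, and by \eqref{E:square},
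\begin{equation} \label{E:almost}
\sum_k \|[\rho(a),v_k]\xi\|^2 \to 0, \qquad \xi \in q\h.
\end{equation}
Here $a$ is arbitrary, or is one of the $a_j$ under the weaker hypothesis. Let $d = \max(g,1)^{-1/2}$. For $\xi \in q\h$,
$$\sum_k \|v_k(1-d)\xi\|^2 = \|(g^{1/2}-1)_+\xi\|^2 \leq \|(g-1)\xi\|^2 \to 0.$$
So we may replace $v_k$ by $v_kd$, keeping the properties above and gaining $g \leq 1$. Now the elements $a$ which satisfy \eqref{E:almost} form a closed unital subalgebra. Hence \eqref{E:almost} holds for all $a \in A$ under either hypothesis.

Fix $F$, $\delta$, and a unit vector $\xi \in q\h$ with vector state $\omega$. We must find an $(F,\delta,\omega)$-intertwiner, so we may assume $A$ separable. Choose increasing finite sets $F_i \subset A$ with dense union, and put
$$\err_i(v) = \sum_{a \in F_i} \|[\rho(a),v]\xi\|^2.$$
Select families $\{v_{ik}\}_k$ from the net so that, with $g_i = \sum_k v_{ik}^*v_{ik}$,
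\begin{equation} \label{E:select}
\sum_k \err_i(v_{ik}) \leq i^{-2}, \qquad \|(g_i-1)\rho(a)\xi\| \leq i^{-1} \quad (a \in F_i).
\end{equation}

\smallskip
\textit{Step 2: a comparison of projections.} Let $\NN = D'' \cap \rho(A)'$, and let $f$ be the projection onto the closed span of $D'\rho(A)\xi$. Then $p,q,f \in \NN$ and $f \leq q$. The projection $f$ is $\sigma$-finite in $\NN$, being the support of the vector state of $\xi$.

It suffices to show that $f \preccurlyeq p$ in $\NN$. For then some partial isometry $w \in p\NN q$ has $\|w\xi\| = 1$. By Kaplansky's density theorem we can approximate $w$, at $\xi$ and on $\rho(F)\xi$, by an element of $D$ whose coordinates are contractions in $p\M q$. If the approximation is close enough, one of these coordinates is the required intertwiner.

Suppose that $f \not\preccurlyeq p$. By the comparison theorem there is a nonzero central projection $e \in \NN$ such that $e'p \prec e'f$ for all nonzero central projections $e' \leq e$. By \eqref{E:kr} no $e'p$ is properly infinite, so $ep$ is finite. After shrinking $e$, there is a faithful normal trace $t$ on $(e\NN)_+$ with $t(ep) < \infty$. (If $ep = 0$, let $t$ be infinite on all nonzero positive elements.) Extend $t$ by zero on $(1-e)\NN$. Then $t(p) < t(f)$.

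Let $\eta \in \kH$ represent the functional $t(p \cdot p)$ on $\NN$. Let $\zeta \in f\kH$ represent a normal positive functional on $\NN$ which is supported in $f$, is dominated by $t$, and has mass greater than $t(p)$. Since $t(y^*y) = t(yy^*)$, we obtain
\begin{equation} \label{E:obstruction}
\|\zeta\| > \|\eta\|, \qquad \text{while} \qquad \|y\zeta\| \leq \|y^*\eta\| \quad (y \in p\NN).
\end{equation}
Write $\zeta = (\zeta_i)$ and $\eta = (\eta_i)$. By \eqref{E:select}, $(g_i) \in D$ acts as the identity on $f\kH$, so $\lim \langle g_i\zeta_i,\zeta_i \rangle = \|\zeta\|^2$.

\smallskip
\textit{Step 3: random combinations.} For fixed $i$ let $z = \sum_k \e_kv_{ik}$, where the $\e_k$ are independent and uniformly distributed on the unit circle. Then $\E(z^*z) = g_i$, $\E(zz^*) \leq 1$, $\E(\err_i(z)) \leq i^{-2}$, and
$$\E((z^*z)^2) = g_i^2 + \sum_{k \neq l} v_{ik}^*v_{il}v_{il}^*v_{ik} \leq 2.$$
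For $\gamma > 0$ put
$$W_i(z) = \|z\zeta_i\|^2 - \|z^*\eta_i\|^2 - \gamma\|z^*z\zeta_i\|^2 - \gamma\|z\xi\|^2 - i\err_i(z).$$
We have $\lim \E(W_i) \geq \|\zeta\|^2 - \|\eta\|^2 - \gamma(2\|\zeta\|^2+1)$. Fix $\gamma$ so small that this exceeds $\gamma$. For all $i$ in a set belonging to the ultrafilter, choose a value $z_i$ of $z$ with $W_i(z_i) > \gamma$. For the other $i$ put $z_i = 0$. The inequality
$$\|z\zeta_i\|^2 \leq \frac{\gamma}{2}\|z^*z\zeta_i\|^2 + \frac{1}{2\gamma}\|\zeta_i\|^2$$
shows that all five terms of $W_i(z_i)$ are bounded in $i$. Thus $\err_i(z_i) \to 0$, and
$$\theta = (z_i\xi), \qquad \kappa = (z_i\zeta_i), \qquad \kappa' = (z_i^*z_i\zeta_i), \qquad \eta' = (z_i^*\eta_i)$$
are vectors of $\kH$. They satisfy
\begin{equation} \label{E:gain}
\|\kappa\| > \|\eta'\|.
\end{equation}

\smallskip
\textit{Step 4: graphs.} The sequence $(z_i)$ may be unbounded, so \eqref{E:gain} does not yet contradict \eqref{E:obstruction}. Let $P_i \in M_2(\M)$ be the projection onto the graph of $z_i$, and let $P = (P_i) \in M_2(D)$. Since $P$ annihilates $(-\kappa',\kappa)$ and $(-\eta',\eta)$, every pair $(\alpha,\beta)$ in its range satisfies
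\begin{equation} \label{E:adjoint}
\langle \beta,\kappa \rangle = \langle \alpha,\kappa' \rangle, \qquad \langle \beta,\eta \rangle = \langle \alpha,\eta' \rangle.
\end{equation}
Because $\err_i(z_i) \to 0$, the range of $P$ contains $(\rho(a)\xi,\rho(a)\theta)$ for $a \in \bigcup F_i$, and by continuity for all $a \in A$. The range is invariant under $D'$, so it contains
$$\mathfrak{G} = \overline{\operatorname{span}}\,\{(d'\rho(a)\xi, \, d'\rho(a)\theta) \mid d' \in D', \, a \in A\}.$$
This subspace reduces both $D'$ and $\rho(A)$, so its projection lies in $M_2(\NN)$. Let $c$ and $b$ be the upper and lower entries in the first column of that projection. The first coordinates of $\mathfrak{G}$ are dense in $f\kH$, and the second lie in $p\kH$. So $c$ has support $f$, and $b \in p\NN$.

Put $f_n = \chi_{[1/n,1]}(c)$ and $y_n = bc^{-1}f_n \in p\NN$. For any $\alpha \in \kH$, the projection of $(c^{-1}f_n\alpha,0)$ onto $\mathfrak{G}$ is $(f_n\alpha,y_n\alpha)$. By \eqref{E:adjoint}, $y_n^*\eta = f_n\eta'$ and $y_n^*\kappa = f_n\kappa'$. Now \eqref{E:obstruction} gives $\|y_n\zeta\| \leq \|\eta'\|$, and so
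$$\|\kappa\|^2 = \langle \zeta,\kappa' \rangle = \lim_n \langle f_n\zeta,\kappa' \rangle = \lim_n \langle y_n\zeta,\kappa \rangle \leq \|\eta'\|\,\|\kappa\|.$$
This contradicts \eqref{E:gain}.
\end{proof}

Next we show that two good intertwiners nearly differ by a unitary which almost commutes with $\f$ \textit{in norm}.

\begin{lemma} \label{T:correct}
Let $A$ be separable, $p,q \in \M$ projections, $F \subset A$ finite, and $\e > 0$. There are a finite set $G \subset A$ and $\delta > 0$ with the following property. Whenever $\f(1) = p$, $\psi(1) = q$, and $v,v'$ are $(G,\delta,\omega)$-intertwiners from $\psi$ to $\f$ for some $\omega$, there is a unitary $u \in p\M p$ with
$$\|uv'-v\|_\omega < \e, \qquad \|[u,\f(a)]\| < \e \quad (a \in F).$$
\end{lemma}

\begin{proof}
Otherwise take increasing finite sets $G_i$ with dense union, and counterexamples $\f_i,\psi_i,\omega_i,v_i,v_i'$ for $(G_i,1/i)$. Represent $\omega_i$ by $\xi_i \in \h$. These sequences define *-homomorphisms $\f,\psi \colon A \to D$, contractions $v,v' \in pDq$, and a unit vector $\xi \in q\kH$.

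Let $f \in D'' \cap \psi(A)'$ be the projection onto the closed span of $D'\psi(A)\xi$. We have $v^*v\xi = \xi$ and $\f(a)v\xi = v\psi(a)\xi$ for all $a$. Applying the latter to products gives $\f(a)vf = vf\psi(a)$. The same holds for $v'$. So the contraction $w = vfv'^*$ belongs to $pD''p \cap \f(A)'$, and it carries the unit vector $v'\xi$ to the unit vector $v\xi$. By Lemma \ref{T:basic}(1), this von Neumann algebra contains a skew-adjoint $b$ with
\begin{equation} \label{E:exp}
\|\exp(b)v'\xi - v\xi\| < \e.
\end{equation}

Identify $pD''p$ with a central summand of $(pDp)^{**}$. Then $b$ commutes with $\f(A)$ in the bidual as well. Choose a bounded net of skew-adjoint elements of $pDp$ converging $\sigma$-strongly to $b$ in the bidual. Their commutators with $\f(a)$ tend to $0$ weakly in $pDp$. Passing to convex combinations, we obtain a skew-adjoint element $(b_i)$ of $pDp$ which satisfies \eqref{E:exp} in place of $b$, and whose commutators with $\f(F)$ have norm less than $\e$. We may take each $b_i$ skew-adjoint in $p\M p$. Since $\|[\exp(b_i),y]\| \leq \|[b_i,y]\|$, the unitary $p\exp(b_i)$ contradicts the choice of the $i$th counterexample for some $i$.
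\end{proof}

\begin{proposition} \label{T:norm}
Let $A$ be separable.
\begin{enumerate}
\item If $\psi$ is $\sigma$-finite and $\psi \lesssim \f$, then $\f \approx \psi \oplus \pi$ for some representation $\pi$.
\item If $\f$ and $\psi$ are $\sigma$-finite and $\psi \lesssim \f \lesssim \psi$, then $\f \approx \psi$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Put $p = \f(1)$ and $q = \psi(1)$. We may assume $q \neq 0$, and let $\omega$ be a normal state with support $q$. Take increasing finite sets $F_n$ with dense union. Let $(G_n,\delta_n)$ come from Lemma \ref{T:correct} for $(F_n,2^{-n})$, arranged so that $G_n \supseteq F_n$ increases and $\delta_n$ decreases to $0$.

We construct unitary conjugates $\f_n$ of $\f$ in $p\M p$, together with $(G_n,\delta_n,\omega)$-intertwiners $v_n$ from $\psi$ to $\f_n$. Start with $\f_1 = \f$ and any $v_1$. Since $\psi \lesssim \f_n$, there is a $(G_{n+1},\delta_{n+1},\omega)$-intertwiner $v'$ from $\psi$ to $\f_n$. Let $u$ be the unitary which the lemma provides for $v_n$ and $v'$, and put $\f_{n+1} = u\f_n(\cdot)u^*$ and $v_{n+1} = uv'$. Then
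$$\|v_{n+1}-v_n\|_\omega < 2^{-n}, \qquad \|\f_{n+1}(a)-\f_n(a)\| < 2^{-n} \quad (a \in F_n).$$
So $\f_n$ converges point-norm to some $\f_\infty \approx \f$. As $\omega$ is faithful on $q\M q$, the $v_n$ converge strongly to some $v$, with $v^*v = q$ and $\f_\infty(a)v = v\psi(a)$ for all $a$. Thus $v\psi(\cdot)v^*$ is a direct summand of $\f_\infty$.

(2) By (1), $\psi \approx \f \oplus \pi$, and $\pi$ is necessarily $\sigma$-finite. So $\f \oplus \pi \lesssim \f$. By induction $\pi^{\oplus n} \lesssim \f \oplus \pi^{\oplus n} \lesssim \f$ for all $n$, and in the limit $\pi^{\oplus\infty} \lesssim \f$. By (1) again, $\f \approx \pi^{\oplus\infty} \oplus \pi'$ for some $\pi'$. Hence $\f \approx \f \oplus \pi \approx \psi$.
\end{proof}

\textit{Proof of Theorem \ref{T:main}(1):} Combine Lemma \ref{T:dual}(2), Proposition \ref{T:convex} and Lemma \ref{T:basic}(2), noting that $\U(\f) \subseteq \CC(\f)$.

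\smallskip

\textit{Proof of Theorem \ref{T:main}(2) and (3):} Necessity follows from Lemma \ref{T:dual}(2). For sufficiency we may assume $A$ separable, as the conclusions concern finitely many elements at a time.

If $m_\psi \leq m_\f$ on all tests, a sequence from $\CC(\f)$ converges point-norm to $\psi$. It involves only countably many coefficients $v_k$. By Lemma \ref{T:basic}(3) we can write $1 = \sum e_\alpha$, where the $e_\alpha$ are $\sigma$-finite and commute with $\f(A)$, $\psi(A)$ and all these coefficients. In $e_\alpha\M e_\alpha$, the representation $\psi e_\alpha$ is then a limit of elements of $\CC(\f e_\alpha)$. So $\psi e_\alpha \lesssim \f e_\alpha$ by Proposition \ref{T:convex}. Given a finite set $F$ and $\e > 0$, Proposition \ref{T:norm}(1) yields an isometry in each $e_\alpha\M e_\alpha$ which intertwines these representations on $F$ to within $\e$ in norm. Their sum is the isometry required in (2).

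For (3), let the $e_\alpha$ also commute with the coefficients of a sequence from $\CC(\psi)$ converging to $\f$. Then Proposition \ref{T:norm}(2) applies in each corner, and the isometries can be taken unitary.

\smallskip

For the last sentence of the theorem, note that $h^*h+hh^* = 2(\operatorname{Re}h)^2 + 2(\operatorname{Im}h)^2$. The same proofs apply, using the final assertions of Lemma \ref{T:dual}(2) and Proposition \ref{T:convex}. \qed

\begin{remark} \label{T:strong}
One might expect that replacing $h^*h+hh^*$ by $h^*h$ would describe the strong closure of $\U(h)$. It does not, because the analogue of Proposition \ref{T:convex} is false. Let $h_0 \in M_2$ have eigenvalues $1,2$, with unit eigenvectors $\xi_1,\xi_2$ satisfying $\langle \xi_1,\xi_2 \rangle = 1/2$. Let $k_0$ have the same eigenvalues, with orthonormal eigenvectors $\delta_1,\delta_2$. In $\B(\ell^2)$ put $h = (h_0 \otimes 1_3) \oplus 0$ and $k = (k_0 \otimes 1_2) \oplus 0$. Consider the operators $3^{-1/2}\xi_j\delta_j^* \otimes E$, where $E$ runs over the $3 \times 2$ matrix units, together with a unitary between the zero summands. They satisfy $hv = vk$, $\sum v^*v = 1$ and $\sum vv^* \leq 1$. So the map $\sum v^*(\cdot)v$ sends $1,h,h^*h$ to $1,k,k^*k$.

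Yet $k$ is not in the strong closure of $\U(h)$. If it were, then since $h$ has finite rank, the eigenspaces $\xi_1 \otimes \C^3$ and $\xi_2 \otimes \C^3$ would contain mutually orthogonal planes. We do not describe the strong closure in this paper.
\end{remark}

\section{Some corollaries of Theorem \ref{T:main}} \label{S:cor}

We begin by recovering the sufficiency of the spectral conditions in Theorem \ref{T:sherman}, which is the harder direction. Let $A$ be the continuous functions on a closed disc containing both spectra, and let $\f,\psi$ be the functional calculi of $h,k$. Take a square grid, and let $Z$ be the union of its lines. For each open square $R$ meeting the disc, choose a point $\lambda_R$ of the intersection, and partial isometries $w_R$ with $w_Rw_R^* = \chi_R(h)$ and $w_R^*w_R \to \chi_R(k)$ strongly. Then $v = \sum w_R\chi_R(k)$ is a contraction. If $a \in A$ oscillates by at most $\e$ on each square, $v^*a(h)v$ is within $\e$ of
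$$\sum a(\lambda_R)\chi_R(k)w_R^*w_R\chi_R(k).$$
This tends strongly to $\sum a(\lambda_R)\chi_R(k)$, which is within $\e$ of $a(k)(1-\chi_Z(k))$. Now average over $n$ translates of the grid, chosen so that no point lies on the lines of three of them. The average of the projections $\chi_Z(k)$ has norm at most $2/n$. Hence $\psi$ is in the point-weak* closure of $\CC(\f)$. If corresponding spectral projections are equivalent, no strong limit is needed, so $\psi$ is in the point-norm closure of $\CC(\f)$ and vice versa. Lemma \ref{T:dual}(2) and Theorem \ref{T:main} finish the argument.

In the next two corollaries $A$ is arbitrary and the representations are unital.

\begin{corollary} \label{T:cancel}
If $\f^{\oplus n} \approx \psi^{\oplus n}$ in $M_n(\M)$, then $\f \approx \psi$ in $\M$.
\end{corollary}

\begin{proof}
For a unitary $u \in M_n(\M)$, the mean of the diagonal entries of $u^*\f^{\oplus n}(\cdot)u$ is $\frac1n\sum_{i,j} u_{ij}^*\f(\cdot)u_{ij}$, which lies in $\CC(\f)$. So $m_\psi \leq m_\f$, and symmetrically.
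\end{proof}

The following is a Voiculescu theorem without any nuclearity assumption. The tests of finite multiplicity take the place of the compact operators.

\begin{corollary} \label{T:absorb}
In a properly infinite $\M$, we have $\f \oplus \pi \approx \f$ if and only if $m_\pi$ vanishes at every test where $m_\f$ is finite. If $\M$ is $\sigma$-finite, normal tests suffice.
\end{corollary}

\begin{proof}
Form the direct sum inside $\M$. By Lemma \ref{T:dual}, the condition says that $m_{\f \oplus \pi} = m_\f$. Apply Theorem \ref{T:main}(3). In the $\sigma$-finite case, apply Theorem \ref{T:main}(1), and then Proposition \ref{T:norm}(2) on separable subalgebras.
\end{proof}

Sherman asked whether Hadwin's descriptions of the strong and strong* closures in $\B(\ell^2)$ hold in all $\sigma$-finite algebras (\cite[Problem 8.6]{S}). For the strong* closure the answer is yes.

\begin{corollary}
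For any $h$ in a $\sigma$-finite $\M$, the set $\scl{h}$ consists of those $k$ for which there are isometries $v_n \in \M$ with
$$\|v_n^*hv_n - k\| \to 0, \qquad \|[v_nv_n^*,h]\| \to 0.$$
\end{corollary}

\begin{proof}
The displayed conditions say that the $v_n$ asymptotically intertwine $k$ with $h$, and $k^*$ with $h^*$, in norm. Apply Lemma \ref{T:basic}(2) and Proposition \ref{T:norm}(1).
\end{proof}

\section{Normal tests and cardinality} \label{S:card}

In this section $A$ is separable, $\M$ is in standard form, and $B = A \otimes_{\max} \M'$. The definition of $\chi_I(\f)$ makes sense for non-unital $\f$, and $\chi_I(\sum \f_i) = \sum \chi_I(\f_i)$ for orthogonal sums.

\begin{lemma} \label{T:ideal}
For each normal test $x$ there is a closed ideal $I(x)$ of $B$ such that, for every representation $\f$, we have $m_\f(x) = 0$ if and only if $\chi_{I(x)}(\f) = 0$.
\end{lemma}

\begin{proof}
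Let $x = \sum a_j \otimes f_j$, let $\xi$ represent $\sum |f_j|$, and let $e' \in \M'$ be the projection onto $\overline{\M\xi}$. There are self-adjoint $b_j \in e'\M'e'$ with $f_j = \langle \,\cdot\, b_j\xi,\xi \rangle$. For $y = \sum a_j \otimes b_j$ we get $Q_{\f,x}(v) = \langle \hat\f(y)v\xi,v\xi \rangle$. So $m_\f(x) = 0$ exactly when $\hat\f(y) \leq 0$. Let $I(x)$ be generated by $y_+$.
\end{proof}

\textit{Proof of Theorem \ref{T:card}, necessity:} Condition (N) is clear. Let $u_n^*\f(\cdot)u_n \to \psi$ point-norm. By Lemma \ref{T:basic}(3), applied to $\f(A)$, $\psi(A)$ and the $u_n$, it is enough to compare $e\chi_I(\f)$ and $e\chi_I(\psi)$ for a $\sigma$-finite projection $e$ commuting with all of these. Since $u_n^*\hat\f(\cdot)u_n \to \hat\psi$ point-norm, we have $u_n^*\chi_I(\f)u_n\chi_I(\psi) \to \chi_I(\psi)$ strongly. Viewing projections as representations of $\C$, this gives $e\chi_I(\psi) \lesssim e\chi_I(\f)$. By symmetry and Proposition \ref{T:norm}(2), the two are equivalent.

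\smallskip

\textit{Proof of Theorem \ref{T:card}(1):} Condition (N) gives $\psi \lesssim \f \lesssim \psi$. Apply Proposition \ref{T:norm}(2) in each $\sigma$-finite central summand.

\smallskip

\textit{Proof of Theorem \ref{T:card}(2):} All tests in this proof are normal. We may work in central summands. So, using (1), we assume that $\M$ is properly infinite and has a $\sigma$-finite projection $r$ with central support $1$, which we may take properly infinite. The space $\RR$ of representations $A \to r\M r$ is second countable in the point-weak* topology, because $r\M r$ has separable predual. Fix a countable base. By \eqref{E:kr}, every $\sigma$-finite representation is conjugate by a partial isometry to a point of $\RR$ with the same multiplicities. We choose such a point for each summand that occurs below, and always count summands with repetition.

We first regroup the summands. By Lemma \ref{T:basic}(3), $\f$ is a sum of $\sigma$-finite representations. Call a nonempty countable family of them \textit{recurrent} if each open set which contains one member contains infinitely many. By Lemma \ref{T:dual}(3,4), the sum of a recurrent family has only the multiplicities $0$ and $\infty$. Every uncountable family has a recurrent subfamily. To see this, delete the members lying in basic open sets which contain only countably many, and then select $\aleph_0$ survivors from each basic open set which still has one. Taking a maximal disjoint collection of recurrent families, we obtain
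$$\f = \f_0 + \sum_{i \in K} \f_i,$$
where all summands are $\sigma$-finite, and $m_{\f_i}$ takes values in $\{0,\infty\}$ for $i \in K$.

For $i \in K$, let $\kappa(i)$ be the least cardinality of $\{i' \in K \mid \f_{i'} \in U\}$, as $U$ runs over the basic neighborhoods of $\f_i$. This function takes only countably many values, and it takes a value $\kappa$ at most $\max(\kappa,\aleph_0)$ times. Move into $\f_0$ the countably many $\f_i$ with $\kappa(i) \leq \aleph_0$, and also a countable dense subfamily of all the $\f_i$. Then every remaining $\kappa(i)$ is uncountable and unchanged, and $m_{\f_0} = m_\f$ by lower semicontinuity. Decompose $\psi = \psi_0 + \sum_{j \in L} \psi_j$ in the same way. By (N) and Propositions \ref{T:convex} and \ref{T:norm}(2), $\f_0 \approx \psi_0$.

We claim that if $i \in K$ and $S \subseteq L$ has $|S| < \kappa(i)$, then some countable $S' \subseteq L \setminus S$ satisfies
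\begin{equation} \label{E:cover}
m_{\f_i} \leq \sum_{j \in S'} m_{\psi_j}.
\end{equation}
Let $S'$ index a dense subfamily of $\{\psi_j\}_{j \in L \setminus S}$. The right side of \eqref{E:cover} takes only the values $0$ and $\infty$, so suppose that it vanishes at $x$. Then $m_{\psi_j}(x) = 0$ for all $j \in L \setminus S$. By Lemma \ref{T:ideal} and (S),
$$\chi_{I(x)}(\f) \sim \chi_{I(x)}(\psi) \leq \psi_0(1) + \sum_{j \in S} \psi_j(1).$$
Hence an orthogonal family of nonzero subprojections of $\chi_{I(x)}(\f)$ has at most $\max(|S|,\aleph_0) < \kappa(i)$ members. So the open set $\{\pi \in \RR \mid m_\pi(x) > 0\}$ contains fewer than $\kappa(i)$ of the $\f_{i'}$, and therefore does not contain $\f_i$. This proves the claim.

For each value $\kappa$, well-order $\{i \mid \kappa(i) = \kappa\}$ so that every element has fewer than $\kappa$ predecessors. By the claim and transfinite induction, we can assign to these $i$ pairwise disjoint countable sets $S'(i) \subseteq L$ satisfying \eqref{E:cover}. Join $i$ by an edge to each element of $S'(i)$. Do this for every $\kappa$, and again with $\f$ and $\psi$ interchanged. In the resulting graph on $K \sqcup L$ each vertex has countable degree, so each connected component $K' \sqcup L'$ is countable. The $\sigma$-finite representations $\sum_{K'} \f_i$ and $\sum_{L'} \psi_j$ have multiplicities in $\{0,\infty\}$, with the same zeros by \eqref{E:cover}. So they are equivalent under $\approx$, by Propositions \ref{T:convex} and \ref{T:norm}(2). Adding the implementing partial isometries for all components, and one for $\f_0 \approx \psi_0$, gives $\psi \in \ncl{\f}$. \qed

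\section{A factor in which counting fails} \label{S:example}

It remains to prove Theorem \ref{T:card}(3). We will construct representations $\sigma_\alpha$ and $\pi_\beta$, indexed by countable ordinals, such that $\hat\sigma_\alpha$ is weakly contained in every earlier $\hat\pi_\beta$, but not in the sum of all the others. Cardinalities cannot detect this asymmetry, but a closing-off argument can, much as in the theory of almost free groups (\cite{EM}). The construction uses a simple case of the random graph labellings of Gromov and Osajda (\cite{G,O}).

\smallskip

\textsc{The graphs.} By a theorem of Erd\H{o}s and Sachs (\cite{ES}), there is a constant $C$ such that for each $n \geq 3$ some connected $3$-regular graph $X_n$ has girth greater than $n$ and at most $C^n$ vertices. Orient the edges. We label them by $\Lambda = \{1,\dots,5\} \times \{1,\dots,N\}$, where $N > 18C^2$, choosing the first coordinate so that adjacent edges receive different values. A path then spells a word in the free group $F$ on $\Lambda$, with an inverse letter for each edge traversed backward. The word is reduced exactly when the path does not backtrack, and a path is determined by its word and initial vertex.

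We choose the second coordinates by induction on $n$, so that no non-backtracking path of length $n$ in $X_n$ spells the same word as one in an earlier graph. There are at most $n(3C)^{2n} \leq (18C^2)^n$ pairs of paths to consider. The path in $X_n$ has distinct edges, so for independent uniform labels a given pair agrees with probability at most $N^{-n}$. Hence a suitable choice exists.

Let $H_n \leq F$ be the group of words spelled by closed paths at a base vertex of $X_n$. Then
\begin{equation} \label{E:sep}
\text{for $n \neq n'$, no element of $H_n \setminus \{1\}$ is conjugate in $F$ into $H_{n'}$.}
\end{equation}
For otherwise its cyclic reduction, and so all powers of that word, would be spelled by non-backtracking paths in both graphs.

Let $A$ be the universal unital $C^*$-algebra generated by contractions $s_l$, $l \in \Lambda$. Define $\rho_n \colon A \to \B(\ell^2(X_n))$ by $\rho_n(s_l) = \sum e_{t,t'}$, a sum of matrix units over the edges $t \to t'$ labelled $l$. Along some infinite set $J$ of indices $n$, the states of $A$ given by the constant unit vectors converge. Let $(\rho,\Omega)$ be the GNS pair of the limit. Since $\sum_l \rho_n(s_l+s_l^*)$ is the adjacency matrix of $X_n$,
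\begin{equation} \label{E:three}
\sum_l \langle \rho(s_l+s_l^*)\Omega,\Omega \rangle = 3.
\end{equation}
Moreover, $\rho$ factors through the image of $\bigoplus_{n \in S} \rho_n$ for every infinite $S \subseteq J$.

\smallskip

\textsc{The group.} For each ordinal $0 < \alpha < \omega_1$, choose a map $n \mapsto \beta_n(\alpha)$ from $J$ onto $[0,\alpha)$ with infinite fibers. Let $G_0$ be the free product of copies $\theta_\alpha(F)$ of $F$. Form the HNN extension which has, whenever $\beta_n(\alpha) = \beta_n(\alpha')$, a stable letter conjugating $\theta_\alpha(w)$ to $\theta_{\alpha'}(w)$ for all $w \in H_n$. Let $G$ be its free product with $\mathbb{Z}$, so that the group von Neumann algebra $\NN = L(G)$ is a $\mathrm{II}_1$ factor. We claim that
\begin{equation} \label{E:nonconj}
\text{\parbox{.82\textwidth}{if $\beta_n(\alpha) \neq \beta_n(\gamma)$ and $1 \neq w \in H_n$, then $\theta_\alpha(w)$ and $\theta_\gamma(w)$ are not conjugate in $G$.}}
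\end{equation}
Let $\Sigma$ be the union of the $G_0$-conjugates of the sets $\theta_{\alpha'}(H_n \setminus \{1\})$ with $\beta_n(\alpha') = \beta_n(\alpha)$. By \eqref{E:sep} and the description of conjugacy in free products, $\Sigma$ meets $\theta_{\alpha'}(H_{n'})$ only when $n' = n$ and $\beta_n(\alpha') = \beta_n(\alpha)$. So the isomorphisms attached to the stable letters, and their inverses, preserve membership in $\Sigma$. By Britton's lemma (\cite[Section IV.2]{LS}), an element of $G_0$ which is conjugate in $G$ into $\Sigma$ already lies in $\Sigma$. As $\theta_\gamma(w) \notin \Sigma$, the claim follows.

\smallskip

\textsc{The representations.} Let $\lambda$ and $R$ be the left and right regular representations of $G$. Define unital representations of $A$ by
$$\pi_{\alpha,n}(s_l) = \rho_n(s_l) \otimes \lambda(\theta_\alpha(l)), \qquad \sigma_\alpha(s_l) = \rho(s_l) \otimes \lambda(\theta_\alpha(l)).$$
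For each vertex $t$ of $X_n$, let $c_t$ be the word of a path from the base vertex to $t$. Conjugation by $\sum e_{t,t} \otimes \lambda(\theta_\alpha(c_t))$ turns the entries of $\pi_{\alpha,n}(s_l)$ into $\lambda(\theta_\alpha(c_tlc_{t'}^{-1}))$, and $c_tlc_{t'}^{-1} \in H_n$. So up to conjugation by a unitary in $\B(\ell^2(X_n)) \otimes \NN$, the representation $\pi_{\alpha,n}$ depends only on $n$ and $\beta_n(\alpha)$.

For $\beta < \omega_1$, let $\pi_\beta$ be the direct sum of one $\pi_{\alpha,n}$ with $\beta_n(\alpha) = \beta$, for each $n \in J$ for which such an $\alpha$ exists. Put
$$\psi = \bigoplus_{\beta < \omega_1} \pi_\beta^{\oplus\infty}, \qquad \f = \psi \oplus \bigoplus_{0 < \alpha < \omega_1} \sigma_\alpha.$$
After identifying Hilbert spaces of dimension $\aleph_1$, both are unital representations in the $\mathrm{II}_\infty$ factor $\M = \B(\ell^2(\omega_1)) \overline{\otimes} \NN$. Its standard form is on $\ell^2(\omega_1) \otimes \kH$, where now $\kH = \overline{\ell^2(\omega_1)} \otimes \ell^2(G)$, and $\M'$ acts on $\kH$.

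\smallskip

\textsc{Conditions (N) and (S) hold.} There is a *-homomorphism $\Delta_\alpha \colon B \to A \otimes_{\min} \B(\kH)$ which sends $s_l \otimes 1$ to $s_l \otimes \lambda(\theta_\alpha(l))$ and $1 \otimes b$ to $1 \otimes b$. We have $\hat\sigma_\alpha = (\rho \otimes \id)\Delta_\alpha$ and $\hat\pi_{\alpha,n} = (\rho_n \otimes \id)\Delta_\alpha$. If $\beta < \alpha$, then $\pi_\beta$ contains a copy of $\pi_{\alpha,n}$ for infinitely many $n$. Therefore
\begin{equation} \label{E:contain}
\ker \hat\pi_\beta \subseteq \ker \hat\sigma_\alpha, \qquad \beta < \alpha.
\end{equation}

Fix an ideal $I$ of $B$. If some $\chi_I(\sigma_\alpha)$ is nonzero, then so is $\chi_I(\pi_0)$ by \eqref{E:contain}, and $\chi_I(\psi)$ is infinite. If uncountably many are nonzero, then every $\chi_I(\pi_\beta)$ is nonzero, and $\chi_I(\psi) \sim 1$. In all cases $\chi_I(\psi)$ absorbs $\bigoplus_\alpha \chi_I(\sigma_\alpha)$, which gives (S). On normal tests $m_\psi \leq m_\f$, and $m_\psi$ takes only the values $0$ and $\infty$. The two functions have the same zeros by (S) and Lemma \ref{T:ideal}. This gives (N).

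\smallskip

\textsc{The norm-closed orbits differ.} Suppose that $u_j^*\f(\cdot)u_j \to \psi$ point-norm for a sequence of unitaries. Let $p_\gamma$ and $q_\gamma$ be the projections supporting the summands of $\f$ and $\psi$, respectively, with index less than $\gamma$. These are $\sigma$-finite, and every $\sigma$-finite projection of $\M$ lies under some $p_\gamma$ and some $q_\gamma$. So for each $\gamma$ there is $\gamma' > \gamma$ with $u_jq_\gamma u_j^* \leq p_{\gamma'}$ and $u_j^*p_\gamma u_j \leq q_{\gamma'}$ for all $j$. Iterating and taking the supremum, we find $0 < \gamma < \omega_1$ such that $u_j^*p_\gamma u_j = q_\gamma$ for all $j$. It follows that
\begin{equation} \label{E:tails}
\|\hat\f(y)(1-p_\gamma)\| = \|\hat\psi(y)(1-q_\gamma)\|, \qquad y \in B.
\end{equation}
Take
$$y = \sum_l \big( s_l \otimes R(\theta_\gamma(l)) + s_l^* \otimes R(\theta_\gamma(l))^* \big).$$
The operators $\lambda(g)R(g)$ fix $\delta_1 \in \ell^2(G)$, so $\|\hat\sigma_\gamma(y)\| \geq 3$ by \eqref{E:three}. Thus the left side of \eqref{E:tails} is at least $3$.

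The right side is a supremum of norms $\|\hat\pi_{\alpha,n}(y)\|$ with $\beta_n(\alpha) \geq \gamma > \beta_n(\gamma)$. Up to multiplicity, $\hat\pi_{\alpha,n}(y)$ is the adjacency operator of a covering graph of $X_n$ with vertex set $X_n \times G$. An edge $t \to t'$ labelled $l$ lifts to the edges joining $(t,\theta_\alpha(l)g\theta_\gamma(l)^{-1})$ to $(t',g)$. A cycle in this graph would give a word $w \neq 1$, conjugate into $H_n$, with $\theta_\alpha(w)g = g\theta_\gamma(w)$ for some $g \in G$. This is excluded by \eqref{E:nonconj}. So the graph is a disjoint union of $3$-regular trees, and its adjacency operator has norm $2\sqrt2 < 3$. This contradicts \eqref{E:tails}, and hence $\psi \notin \ncl{\f}$.

Finally, $A$ is finitely generated, so $M_d(A)$ is singly generated for large $d$ (\cite{OZ}). Consider $\f \otimes \id$ and $\psi \otimes \id$, from $M_d(A)$ to $M_d(\M)$. They satisfy (N) by Theorem \ref{T:main}(1). They satisfy (S) because amplification preserves the ideal lattice of $B$ and replaces $\chi_I$ by $\chi_I \otimes 1$. Their restrictions to $A \otimes 1$ are $\f^{\oplus d}$ and $\psi^{\oplus d}$, so by Corollary \ref{T:cancel} their norm-closed orbits still differ. This completes the proof of Theorem \ref{T:card}. \qed

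\end{document}
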